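\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\acl}{acl}

\title{The Gan--Li Noetherian theorem holds over every Noetherian ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gan and Li proved that finitely generated modules over a locally finite EI category of type $A_\infty$ are Noetherian, provided that the category satisfies their transitivity and bijectivity conditions and the coefficients form a field of characteristic $0$. They asked for conditions under which this extends to an arbitrary Noetherian ring. We show that no further condition is needed. We also remove the EI and type $A_\infty$ assumptions, weaken transitivity, and obtain a necessary and sufficient condition for local Noetherianity that does not depend on the ring. The proof uses the Cherlin--Hrushovski coordinatization theorem.
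\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be an essentially small category and $R$ a ring. An \emph{$RC$-module} is a functor from $C$ to left $R$-modules. We write $C(x,y)$ for the set of morphisms $x\to y$, and $h_x=C(x,-)$. The linearization of a set-valued functor $P$ is denoted $R[P]$. We call $P$ \emph{finitely generated} if it has finitely many elements that lie in no proper subfunctor.

Gan and Li \cite{GL} consider \emph{locally finite EI categories of type $A_\infty$}. Such a category has objects $0,1,2,\dots$, the set $C(i,j)$ is finite and is nonempty exactly when $i\le j$, each $G_i=C(i,i)$ is a group, and each non-invertible morphism is a composite of morphisms $l\to l+1$. Fix $\alpha_l\in C(l,l+1)$ for every $l$. Let $H_{i,j}\le G_j$ be the stabilizer of $\alpha_{i,j}=\alpha_{j-1}\cdots\alpha_i$. Their two conditions are as follows.
\begin{itemize}
\item \emph{Transitivity}: $G_{i+1}$ is transitive on $C(i,i+1)$ for every $i$. Then $G_j$ is transitive on $C(i,j)$ for all $i\le j$ \cite[Lemma 3.1]{GL}.
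\item \emph{Bijectivity}: for every $i$, the map $\mu_{i,j}\colon H_{i,j}\backslash C(i,j)\to H_{i,j+1}\backslash C(i,j+1)$ induced by $\alpha_j$ is bijective for all large $j$.
\end{itemize}

\subsection*{Previous results}
Under these conditions, finitely generated modules are Noetherian when $R$ is a field of characteristic $0$ \cite[Theorem 3.7]{GL}. This generalizes the theorem of Church, Ellenberg and Farb on FI-modules \cite{CEF}. The proof uses Maschke's theorem, and the introduction of \cite{GL} poses the problem of finding conditions under which the result extends to an arbitrary Noetherian ring. Later results based on symmetry hypotheses also assume characteristic $0$. Gadish \cite{Ga} treats categories of FI type over $\mathbb C$. Yang, Boja\'nczyk and Klin \cite[Theorem 5.4]{YBK} treat permutation modules of structures approximated by finite substructures with few orbits.

Over arbitrary Noetherian rings, the conclusion is known for particular families. These include FI (Church, Ellenberg, Farb and Nagpal \cite{CEFN}), the linear and symplectic categories over finite commutative rings (Putman and Sam \cite{PS1}; see also Sam and Snowden \cite{SS}), VIC over noncommutative finite rings \cite{PS2}, and orthogonal categories over finite commutative rings in which $2$ is a unit (Wang and Kannan \cite{WK}).

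There are also two general criteria valid over all Noetherian rings: the Gr\"obner method of \cite{SS}, and the recent colouring criterion of Ai and Shi \cite{AS}. Both take a well-quasi-ordering of morphisms, or of coloured objects, as a hypothesis to be verified for each category. To our knowledge, neither hypothesis has been derived from the Gan--Li conditions, and the general case has remained open even over a field of positive characteristic.

\subsection*{New results}
Our first theorem solves the problem of Gan and Li.

\begin{mainthm}\label{A}
Let $C$ be a locally finite EI category of type $A_\infty$ satisfying the transitivity condition.
\begin{enumerate}
\item If $C$ satisfies the bijectivity condition, then for every left Noetherian ring $R$, every finitely generated $RC$-module is Noetherian.
\item Let $R\ne0$ be commutative and Noetherian. Then $C$ satisfies the bijectivity condition if and only if the pointwise tensor product of any two finitely generated $RC$-modules is Noetherian.
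\end{enumerate}
\end{mainthm}

We deduce it from a criterion for categories of any shape. Call $C$ \emph{eventually transitive} if, for each $x$, the group $\Aut(y)$ has at most one orbit on $C(x,y)$ for all $y$ outside finitely many isomorphism classes. A class of objects is \emph{well-quasi-ordered} if every infinite sequence $y_1,y_2,\dots$ in it has $C(y_m,y_n)\ne\emptyset$ for some $m<n$. In the Gan--Li setting, bijectivity says exactly that each $h_x\times h_x$ is finitely generated (see Section~\ref{s:proofs}).

\begin{mainthm}\label{B}
Let $C$ be an eventually transitive category with finite morphism sets, such that $h_x\times h_x$ is finitely generated for every $x$. Let $R\ne0$ be left Noetherian. The following are equivalent.
\begin{enumerate}
\item Every finitely generated $RC$-module is Noetherian.
\item For every $x$, the class $\{y: C(x,y)\ne\emptyset\}$ is well-quasi-ordered.
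\end{enumerate}
\end{mainthm}

Condition (2) depends only on which morphism sets are nonempty, and is automatic in type $A_\infty$. Theorem~\ref{B} follows in turn from a statement about a single functor.

\begin{mainthm}\label{C}
Let $C$ be eventually transitive. Let $P$ be a functor from $C$ to finite sets such that $P^k$ is finitely generated for every $k\ge1$, and let $R\ne0$ be left Noetherian. Then $R[P]$ is Noetherian if and only if $\{y:P(y)\ne\emptyset\}$ is well-quasi-ordered.
\end{mainthm}

Section~\ref{s:examples} shows that neither transitivity nor bijectivity can be relaxed to a bound on numbers of orbits, even in characteristic $0$.

\subsection*{Method and credit}
An infinite ascending chain in $R[P]$ leads to a countable structure $M$, the union of a sequence of sets $P(y)$. By a theorem of Cherlin and Hrushovski \cite{CH}, stated in Section~\ref{s:CH}, $M$ is built in finitely many steps from sets and classical spaces over finite fields. That theorem depends on the classification of finite simple groups, and hence so do our results.

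We then run a leading-term argument in which the order is not fixed in advance. We order one classical space, locate one coordinate of the leading term, and only then order the space containing the next coordinate.

The leading-term idea goes back to Ahlbrandt and Ziegler \cite{AZ} and Camina and Evans \cite{CE}. Lemma~\ref{l:higman} is a finite version of the geometrical finiteness of \cite{AZ} and \cite[\S4.1]{CH}, written with ordered surjections as in \cite{SS}. Lemma~\ref{l:SE} is standard (compare the appendix of \cite{ChH}), and Lemma~\ref{l:dich} is a form of the orthogonality theory of \cite[\S2.4]{CH}. We prove all three in the form we need.

\section{Classical spaces}

A \emph{classical space} is a finite or countable structure of one of the following kinds, where $\mathbb F$ is a finite field:
\begin{itemize}
\item a set with no structure;
\item a \emph{bare} $\mathbb F$-vector space, that is, one with no form;
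\item an $\mathbb F$-vector space with a nondegenerate alternating or hermitian form, or with a quadratic form whose polar form is nondegenerate;
\item a \emph{dual pair} $V^+\oplus V^-$, with named summands and a nondegenerate pairing $V^+\times V^-\to\mathbb F$.
\end{itemize}
Embeddings and automorphisms preserve all the structure. In particular, in the vector space cases they are linear isometries. A \emph{regular subspace} is a substructure that is classical of the same kind. Every subset of a set, and every subspace of a bare space, is regular.

Let $W$ be an infinite classical space. Give $\Gamma=\Aut(W)$ the topology of pointwise convergence, and let $\Gamma_U$ be the pointwise stabilizer of $U$. Define the \emph{block} $E$ to be a point, a line, a hyperbolic plane, or a dual pair of lines, according to the kind of $W$. Sums below are orthogonal sums, direct sums or disjoint unions, as appropriate. We use the following standard facts.
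\begin{itemize}
\item $W$ is a sum of countably many copies of $E$.
\item Each finite regular subspace is isomorphic to $W_0\oplus E^r$, with $W_0$ taken from a finite list.
\item Each embedding between finite regular subspaces extends to an automorphism of any regular subspace containing both, provided this subspace is finite or is $W$ (Witt's theorem).
\item For large $r$, each noncentral normal subgroup of $\Aut(E^r)$ contains the derived subgroup.
\end{itemize}

\begin{lemma}\label{l:higman}
Any sequence $(W_n)_{n\ge1}$ of finite regular subspaces of $W$ can be given total orders with the following property. For every $k\ge0$, every infinite set $I$ of indices and all tuples $w_n\in W_n^k$ $(n\in I)$, there are $m<n$ in $I$ and an increasing embedding $W_m\to W_n$ taking $w_m$ to $w_n$.
\end{lemma}

\begin{proof}
We use Higman's lemma \cite{Hi}: in an infinite sequence of words over a finite alphabet, some word is a subsequence of a later one.

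For sets, take any orders. Label each point of $W_n$ by the set of positions at which it occurs in $w_n$, and apply Higman's lemma.

In the other cases, let $p$ be the characteristic of $\mathbb F$. Fix total orders on $E$ and on each possible $W_0$. Identify $W_n$ with some $W_0\oplus E^{r_n}$ and order it lexicographically. Then $w_n$ consists of an element of $W_0^k$ and a word $\sigma_n$ of length $r_n$ over the alphabet $E^k$. Shrink $I$ so that the following do not depend on $n$: the space $W_0$, the element of $W_0^k$, the set of letters in $\sigma_n$, and the number of occurrences modulo $p$ of each letter.

Mark the first occurrence of each letter in each word. Higman's lemma gives $m<n$ and a strictly increasing map $j\colon\{1,\dots,r_m\}\to\{1,\dots,r_n\}$ preserving letters and marks. Define $\phi\colon\{1,\dots,r_n\}\to\{1,\dots,r_m\}$ by $\phi(j(i))=i$, and by sending each other position to the first occurrence of its letter in $\sigma_m$. Then $\sigma_n=\sigma_m\circ\phi$ and $\min\phi^{-1}(i)=j(i)$. The fibre over an unmarked position has one element. The fibre over a marked position has size $1$ modulo $p$, because the letter counts agree modulo $p$. So the injective linear map
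\[
(v_0;v_1,\dots,v_{r_m})\longmapsto(v_0;v_{\phi(1)},\dots,v_{\phi(r_n)})
\]
preserves the forms and takes $w_m$ to $w_n$. If two vectors first differ at position $i\ge1$, their images first differ at position $j(i)$, with the same entries. Hence the map is increasing.
\end{proof}

\begin{lemma}\label{l:normal}
Let $U$ be a finite regular subspace of $W$. A closed normal subgroup $N$ of $\Gamma_U$ either equals $\Gamma_U$ or has only finite orbits on $W$.
\end{lemma}

\begin{proof}
First let $U$ be zero (empty, in the case of sets). Decompose $W$ into blocks and let $V_s$ be the sum of the first $s$ blocks. Embed $\Aut(V_s)$ in $\Gamma$ by letting it fix the other blocks, and let $\Delta_s$ be its derived subgroup. By Witt's theorem, $\bigcup_s\Aut(V_s)$ is dense in $\Gamma$. So is $\bigcup_s\Delta_s$, because for $a\in\Aut(V_s)$ the element $a\oplus a^{-1}$ is a commutator in $\Aut(V_{2s})$.

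Suppose $N$ centralizes every $\Aut(V_s)$. For large $s$, the space $V_s$ is spanned by the vectors $aw-w$ with $a\in\Aut(V_s)$ and $w\in W$. For sets, it is the set of points moved by $\Aut(V_s)$. Thus $N$ preserves $V_s$ for large $s$, and its orbits are finite.

Otherwise $N$ contains a commutator $c=[n,a]\ne1$ with $n\in N$ and $a\in\Aut(V_s)$. If $W$ is not bare, then $c\in\Aut(V_t)$ as soon as $V_t$ contains $V_s$ and $nV_s$. If $W$ is bare, then $c-1$ has finite rank, and we choose the decomposition anew so that $c\in\Aut(V_t)$ for some $t$. In both cases $c$ is noncentral in $\Aut(V_t)$ for all large $t$. So $N$ contains $\Delta_t$ for all large $t$, and $N=\Gamma$.

Now let $U$ be arbitrary. If $W$ is not bare, then $\Gamma_U$ is the automorphism group of $U^\perp$ (of $W\setminus U$, for sets), and the first case applies.

If $W=U\oplus W'$ is bare, then $\Gamma_U=\Hom(W',U)\rtimes\GL(W')$. If $N$ acts trivially on $W/U$, its orbits are finite. Suppose instead that $n\in N$ induces $\bar n\ne1$ on $W/U\cong W'$. Taking commutators shows that $N$ contains $\varphi\circ(\bar n^{-1}-1)$ for all $\varphi\in\Hom(W',U)$. So $N$ contains $\lambda\otimes u$ for some nonzero functional $\lambda$ and all $u\in U$. Since $\GL(W')$ is transitive on nonzero functionals, $N\supseteq\Hom(W',U)$. Now apply the first case to $N\cap\GL(W')$.
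\end{proof}

\section{Stably embedded geometries}

In this section $M$ is a countably infinite $\omega$-categorical structure. That is, $G=\Aut(M)$ has finitely many orbits on each $M^k$. We phrase the model theory in terms of $G$.

A \emph{sort} is a quotient of some $M^k$ by a $G$-invariant equivalence relation, and its elements are \emph{imaginaries}. Products of sorts are sorts. For sets or tuples $A,B$ of imaginaries, $G_A$ is the pointwise stabilizer of $A$, and $AB$ means $A\cup B$. The letters $A,A',B$ always denote finite sets of imaginaries.

An \emph{$A$-definable set} is a $G_A$-invariant subset of a finite disjoint union of sorts. It has finitely many $G_A$-orbits. \emph{Definable} means $A$-definable for some $A$. For any set $S$ of imaginaries, $\acl(S)$ consists of the imaginaries that have a finite $G_B$-orbit for some finite $B\subseteq S$. This is a closure operator.

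An $A$-definable set $D$ is \emph{stably embedded over $A$} if each definable subset of each $D^k$ is $AB$-definable for some finite $B\subseteq D$. This property persists when $A$ is enlarged. Note that $G_{AD}$ is normal in $G_A$.

\begin{lemma}\label{l:SE}
If $D$ is stably embedded over $A$ and $A'\supseteq A$, there is a finite $B\subseteq D$ with
\[
G_{AB}\subseteq G_{AD}G_{A'}=G_{A'}G_{AD}.
\]
\end{lemma}

\begin{proof}
Let $b$ be a finite tuple of imaginaries. Only finitely many groups lie between $G_{Ab}$ and $G_A$, since each is a union of double cosets of $G_{Ab}$, and there are finitely many of these. So the $Ab$-definable subsets of the powers of $D$ have only finitely many distinct stabilizers in $G_A$. Hence there is a finite $B(b)\subseteq D$ such that $G_{AB(b)}$ preserves all these subsets.

Write $b\sim b'$ if $(b,d)$ and $(b',d)$ are $G_A$-conjugate for every finite tuple $d$ in $D$. If $g\in G_{AB(b)}$, then $b\sim gb$. Indeed, $g$ preserves $G_{Ab}d$, so $g^{-1}d=hd$ for some $h\in G_{Ab}$, and $gh$ takes $(b,d)$ to $(gb,d)$.

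Suppose $b\sim b'$ and $c\in M$. There is $g\in G_{AB(b,c)}$ with $gb=b'$, and then $(b,c)\sim(b',gc)$. Back-and-forth therefore gives $u\in G$ with $(b,c)\sim(b',uc)$ for all finite tuples $c$ in $M$. Letting $c$ represent elements of $A$, $D$ and $b$, we see that $u\in G_{AD}$ and $ub=b'$.

Finally, let $b$ enumerate $A'$ and put $B=B(b)$. For $g\in G_{AB}$ we have found $u\in G_{AD}$ with $ub=gb$. Then $u^{-1}g\in G_{A'}$.
\end{proof}

\begin{definition}
A \emph{geometry over $A$} is an $A$-definable set $W$, stably embedded over $A$, together with a structure of infinite classical space, such that $G_A$ acts on $W$ as a dense subgroup of $\Gamma_U$ for some finite regular $U\subseteq W$. We call $\Gamma_U$ its \emph{group}.
\end{definition}

\begin{lemma}\label{l:local}
Let $W$ be a geometry over $A$ and let $A'\supseteq A$. For some finite regular $U'\subseteq W$, the space $W$ is a geometry over $A'U'$ with group $\Gamma_{U'}$.
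\end{lemma}

\begin{proof}
Take $B\subseteq W$ from Lemma~\ref{l:SE}, and a finite regular $U'\supseteq U\cup B$. Then $G_{A'U'}$ and $G_{AU'}$ induce the same group on $W$. This group is dense in the open subgroup $\Gamma_{U'}$ of $\Gamma_U$.
\end{proof}

\begin{lemma}\label{l:dich}
Let $D$ be stably embedded over $A$, and let $W$ be a geometry over $A$ with group $\Gamma_U$. Suppose that $W\not\subseteq\acl(A'D)$ for every finite $A'$. Then:
\begin{enumerate}
\item $G_{AD}$ acts on $W$ as a dense subgroup of $\Gamma_U$;
\item the disjoint union $D\sqcup W$ is stably embedded over $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The closure of the image of $G_{AD}$ is normal in $\Gamma_U$. If it is proper, all $G_{AD}$-orbits on $W$ are finite by Lemma~\ref{l:normal}. For $w\in W$, Lemma~\ref{l:SE} with $A'=Aw$ gives a finite $B\subseteq D$ with $G_{AB}w\subseteq G_{AD}w$. Thus $W\subseteq\acl(AD)$, a contradiction.

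(2) Let $S\subseteq(D\sqcup W)^k$ be $A'$-definable, with $A'\supseteq A$. By Lemma~\ref{l:local} we may assume that $W$ is a geometry over $A'$ with group $\Gamma_{U'}$, where $U'\subseteq A'$. Choose $B\subseteq D$ as in Lemma~\ref{l:SE}. We show that every $g\in G_{ABU'}$ preserves $S$.

Write $g=hu$ with $h\in G_{A'}$ and $u\in G_{AD}$. Both $g$ and $h$ fix $U'$ pointwise, so $u$ acts on $W$ as an element of $\Gamma_{U'}$. By (1) over $A'$, on each finite subset of $D\sqcup W$ the map $u$ agrees with some element of $G_{A'D}$. So $u$ preserves $S$. Since $h$ preserves $S$, so does $g$.
\end{proof}

\section{Coordinatization}\label{s:CH}

We recall definitions from \cite[\S2.1]{CH}; see also the exposition in \cite[\S4.1]{Wo}.

A finite substructure $X$ of $M$ is \emph{$k$-homogeneous} in $M$ if the $\emptyset$-definable relations of $M$ induce $\emptyset$-definable relations of $X$, and two $k$-tuples in $X$ have the same type in $X$ exactly when they have the same type in $M$. The structure $M$ is \emph{weakly approximable} if it is $\omega$-categorical and each finite $B\subseteq M$ lies in a finite $|B|$-homogeneous substructure.

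An infinite \emph{projective Lie geometry} $J$ is either a set with no structure, or the set of lines of an infinite classical vector space $V$ with the induced structure. For a dual pair one takes the lines of $V^+$ and of $V^-$. In one further type, the \emph{quadratic} type, $V$ has an alternating form $\beta$ in characteristic $2$, and the geometry also includes a set $Q$ of quadratic forms with polar form $\beta$, on which $V$ acts regularly by $q\mapsto q+\beta(v,-)^2$. Algebraic imaginary constants may be named. For $J$ other than a set, we need only the following two properties of $\Aut(J)$.
\begin{itemize}
\item Each automorphism is induced by a semilinear map preserving the forms up to a scalar and a field automorphism. For a dual pair, the summands may be interchanged.
\item Each isometry of $V$ induces an automorphism of $J$. In the quadratic type this refers to the isometries of $(V,q)$, for any $q\in Q$.
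\end{itemize}
Naming algebraic constants does not affect the second property, since by Lemma~\ref{l:normal} the isometry group has no proper open subgroup of finite index.

A definable $J$ with canonical parameter $e$ is \emph{fully embedded} if it is stably embedded and its own $\emptyset$-definable relations are exactly the relations on it that are $e$-definable in the ambient structure. In that case $G_e$ acts on $J$ as a dense subgroup of $\Aut(J)$.

The next statement is the implication ``weakly approximable implies Lie coordinatizable'' of \cite[Theorem 2]{CH}. We omit the orientation condition in the conclusion, which we do not use.

\begin{theorem}[Cherlin--Hrushovski]\label{t:CH}
A weakly approximable structure is bi-interpretable, without parameters, with a structure that carries a $\emptyset$-definable rooted tree order of finite height with the following property. For each node $a$ other than the root, either $a$ is algebraic over its immediate predecessor, or there are $b<a$ and a $b$-definable, fully embedded projective Lie geometry $J$ such that one of the following holds:
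\begin{enumerate}
\item $a\in J$;
\item for some $c$ with $b<c<a$, the node $a$ lies in a $c$-definable principal homogeneous space (affine or quadratic) of a $c$-definable vector space whose lines are definably identified with points of $J$.
\end{enumerate}
\end{theorem}

We extract the consequence that we need. Call a definable set $F$ \emph{basic} if it is finite, or if $F\subseteq\acl(AW)$ for some geometry $W$ over some $A$. Define the height of definable subsets of $M$ recursively. A singleton has \emph{height at most $0$}. A set $T$ has \emph{height at most $h+1$} if
\[
T=\bigcup_{f\in F}T_f,
\]
where $F$ is basic, the set $\{(f,x):x\in T_f\}$ is definable, and each $T_f$ has height at most $h$. These notions are $G$-invariant.

\begin{proposition}\label{p:height}
If $M$ is countably infinite and weakly approximable, then every $G$-orbit on $M$ has finite height.
\end{proposition}

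\begin{proof}
Regard the nodes of the tree as imaginaries of $M$. We first show that each $J$ in Theorem~\ref{t:CH} is basic. If $J$ is a set with no structure, it is itself a geometry over its canonical parameter $e$.

Otherwise let $V$ be the underlying classical space. In the quadratic type, fix $q\in Q$ and regard $V$ as the orthogonal space $(V,q)$. Choose a finite regular $U\subseteq V$ of dimension at least $2$ (in each summand, for a dual pair). Let $A$ consist of $e$, the points of $J$ that are lines in $U$, and $q$ if present.

A semilinear map fixing all lines of a space of dimension at least $2$ is linear, and is a scalar on that space. So an automorphism of $J$ fixing $A\cap J$ is induced by a unique linear map that is the identity on $U$. (For a dual pair, rescale the two summands separately.) This map is an isometry because $U$ is regular. Thus the pointwise stabilizer of $A\cap J$ in $\Aut(J)$ is $\Gamma_U$, and $G_A$ has dense image in it.

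Fix $0\ne u\in U$. The map $v\mapsto(\langle v\rangle,\langle v+u\rangle)$ is a $\Gamma_U$-equivariant injection $V\setminus U\to J^2$. Representing the elements of $U$ by one-point sorts, we realize $V$ as an $A$-definable set. For a dual pair, do this for each summand and take the product. Each point of $J$ is fixed by $G_{Av}$ for some $v\in V$. Hence $J\subseteq\acl(AV)$, and stable embeddedness passes from $J$ to $V$. So $V$ is a geometry over $A$, and $J$ is basic.

The homogeneous space in Theorem~\ref{t:CH}(2) is also basic. Once we name the defining parameters and an origin, each of its other points is determined by a point of $J$ up to finitely many choices.

Now let $x\in M$. By bi-interpretability there are nodes $z_1,\dots,z_h$ whose pointwise stabilizer fixes $x$. Enlarge and reorder the list so that each node comes after all its predecessors in the tree. Put $K_l=G_{z_1\cdots z_l}$, with $K_0=G$. By Theorem~\ref{t:CH} and the above, each orbit $F_l=K_lz_{l+1}$ is basic. Put $T_l=K_lx$. Then $T_h=\{x\}$ and
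\[
T_l=\bigcup_{gz_{l+1}\in F_l}gT_{l+1}\qquad(g\in K_l).
\]
This family is well defined and $K_l$-invariant. So $T_0=Gx$ has height at most $h$.
\end{proof}

\section{Ordered approximations}

Let $M$ be countably infinite and $\omega$-categorical. An imaginary \emph{lies over} $X\subseteq M$ if it is represented by a tuple from $X$. A sequence $(X_n)$ of finite subsets of $M$ is \emph{saturating} if for all $k,l\ge0$ the following holds for all large $n$:
\[
\text{for all }a\in X_n^k\text{ and }b\in M^l\text{ there is }g\in G_a\text{ with }gb\in X_n^l.
\]
By choosing representatives, the same then holds for tuples of imaginaries of prescribed sorts, with ``lies over $X_n$'' in place of membership.

\begin{definition}
A \emph{system} consists of:
\begin{itemize}
\item a saturating sequence $(X_n)$, and a finite set $A$ lying over every $X_n$;
\item an $A$-definable set $D$, stably embedded over $A$;
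\item for each $n$, a total order on the finite set $D_n$ of elements of $D$ lying over $X_n$.
\end{itemize}
An \emph{$(m,n)$-map} is an element of $G_A$ that maps $D_m$ increasingly into $D_n$. The system is \emph{good} if for every $k\ge0$, every infinite set $I$ of indices and all $d_n\in D_n^k$ $(n\in I)$, there are $m<n$ in $I$ and an $(m,n)$-map taking $d_m$ to $d_n$.
\end{definition}

In a good system, Ramsey's theorem gives an infinite subset of $I$ in which such a map exists for \emph{all} $m<n$.

We allow two \emph{moves}. The first is passing to a subsequence. The second is \emph{translation}: replace each $X_n$ by $g_nX_n$, where $g_n\in G_A$, and transport along $g_n$ the order and any other data attached to $X_n$. Both moves take good systems to good systems. An \emph{extension} of a system enlarges $A$ and $D$ and extends the orders. Every $(m,n)$-map of an extension is an $(m,n)$-map of the original system.

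\begin{lemma}\label{l:param}
Given a good system and a finite $A'\supseteq A$, one can make moves so that replacing $A$ by $A'$ gives a good system.
\end{lemma}

\begin{proof}
Take $B\subseteq D$ from Lemma~\ref{l:SE}. By saturation, after dropping finitely many terms and translating, $A'B$ lies over every $X_n$. Given tuples $d_n$, append a fixed enumeration of $B$ to each. Goodness gives an $(m,n)$-map $g\in G_{AB}$ with $gd_m=d_n$. By the choice of $B$, some element of $G_{A'}$ agrees with $g$ on $D$.
\end{proof}

\begin{lemma}\label{l:absorb}
Given a good system and a basic set $F$, finitely many moves and extensions lead to a good system with $F\subseteq\acl(AD)$.
\end{lemma}

\begin{proof}
If $F$ is finite, add it to $A$ by Lemma~\ref{l:param}. Otherwise $F\subseteq\acl(A_0W)$ for a geometry $W$ over a finite set $A_0$. If $W\subseteq\acl(A'D)$ for some finite $A'$, add $A_0A'$ to $A$ and we are done.

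Assume there is no such $A'$. By Lemmas~\ref{l:local} and~\ref{l:param} we may assume that $A\supseteq A_0$ and that $W$ is a geometry over $A$, with group $\Gamma_U$ and $U\subseteq A$. By Lemma~\ref{l:dich}(2), $D\sqcup W$ is stably embedded over $A$.

Let $W_n$ be the set of elements of $W$ lying over $X_n$. It contains $U$, and we claim that it is a regular subspace for large $n$. Addition, scalar multiplication and the projections of a dual pair are $G_A$-equivariant, so saturation shows that $W_n$ is closed under them. If there is a form, each nonzero $v\in W_n$ pairs nontrivially with some $w\in W$, and saturation moves $w$ into $W_n$ by an element of $G_{Av}$. This proves the claim.

Drop finitely many terms and order the $W_n$ by Lemma~\ref{l:higman}. Order $D_n\sqcup W_n$ by putting $D_n$ first. It remains to show that this extension is good.

Take tuples in $(D_n\sqcup W_n)^k$ for $n\in I$. After shrinking $I$, they have the form $(d_n,w_n)$, with the same positions lying in $D$ for all $n$. Shrink $I$ again so that for all $m<n$ in $I$ some $(m,n)$-map of the old system takes $d_m$ to $d_n$. Apply Lemma~\ref{l:higman} to the tuples $w_n$ with an enumeration of $U$ appended. By Witt's theorem we obtain $m<n$ in $I$ and $\gamma\in\Gamma_U$ that maps $W_m$ increasingly into $W_n$, with $\gamma w_m=w_n$.

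Let $g$ be an old $(m,n)$-map with $gd_m=d_n$. By Lemma~\ref{l:dich}(1), some $u\in G_{AD}$ agrees with $\gamma g^{-1}$ on the finite set $gW_m$. Then $ug$ agrees with $g$ on $D$ and with $\gamma$ on $W_m$, as required.
\end{proof}

\section{The leading-term argument}

\begin{theorem}\label{t:key}
Let $M$ be countably infinite and weakly approximable, let $(X_n)$ be a saturating sequence, and let $R$ be left Noetherian. For each $n$, let $Y_n\subsetneq Z_n$ be $R$-submodules of $R[X_n]$. Then there are $m<n$ and $g\in\Aut(M)$ such that $gX_m\subseteq X_n$ and $gZ_m\not\subseteq Y_n$.
\end{theorem}

\begin{proof}
Suppose, to the contrary, that
\begin{equation}\label{star}
gZ_m\subseteq Y_n\quad\text{whenever }m<n,\ g\in G\text{ and }gX_m\subseteq X_n.
\end{equation}
We transport $Y_n$ and $Z_n$ in all translations, so moves preserve \eqref{star}.

For $L\subseteq X_n$ and $T\subseteq M$, say that $(L,T)$ \emph{separates at $n$} if
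\[
Z_n\cap R[L\cup T]\not\subseteq Y_n+R[L].
\]
We use the following \emph{refinement principle}. If $(L,T)$ separates at $n$ and $T\cap X_n\subseteq T_1\cup\dots\cup T_s$, then for some $i$ the pair
\[
\bigl(L\cup(X_n\cap(T_1\cup\dots\cup T_{i-1})),\ T_i\bigr)
\]
separates at $n$. Indeed, suppose none of these pairs separates, and let $z\in Z_n\cap R[L\cup T]$. Subtracting elements of $Y_n\subseteq Z_n$ for $i=s,s-1,\dots,1$ in turn brings $z$ into $R[L]$. So $(L,T)$ does not separate.

A \emph{state} is a good system together with an $A$-definable set $T\subseteq M$ and subsets $L_n\subseteq X_n$ such that:
\begin{enumerate}
\item[(a)] $(L_n,T)$ separates at $n$, for every $n$;
\item[(b)] every $(m,n)$-map $g$ with $gX_m\subseteq X_n$ satisfies $gL_m\subseteq L_n$.
\end{enumerate}
Moves and good extensions take states to states. There is an initial state with $A=D=L_n=\emptyset$ and $T=M$. We shall reach a state in which $T$ is a singleton, and then derive a contradiction.

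\smallskip
\emph{Step 1: finite unions.} Suppose $T=T_1\cup\dots\cup T_s$ with each $T_i$ being $A$-definable. Apply the refinement principle, and pass to a subsequence on which $i$ is constant. This gives a state with $T_i$ in place of $T$. Property (b) persists because $T_1\cup\dots\cup T_{i-1}$ is $G_A$-invariant. In particular, by Proposition~\ref{p:height}, there is a state in which $T$ has finite height.

\smallskip
\emph{Step 2: lowering the height.} Suppose $T=\bigcup_{f\in F}T_f$, where $F$ is basic, the family is definable, and each $T_f$ has height at most $h$. By Lemmas~\ref{l:param} and~\ref{l:absorb}, we may assume that $F$ and the family are $A$-definable and that $F\subseteq\acl(AD)$. By Step 1 we may assume that $F$ is a single orbit $G_Af_0$.

Choose a tuple $e\in D^k$ such that $F_0=G_{Ae}f_0$ is finite. Put $O=G_Ae$. For $g\in G_A$, define
\[
T^{ge}=g\bigcup_{f\in F_0}T_f .
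\]
This gives a well-defined $G_A$-equivariant family $(T^d)_{d\in O}$ with union $T$.

Let $O_n=O\cap D_n^k$, ordered lexicographically. For large $n$, the sets $T^d$ with $d\in O_n$ cover $T\cap X_n$. Indeed, if $x\in T^d\cap X_n$, saturation moves $d$ into $O_n$ by an element of $G_{Ax}$. So the refinement principle gives $d_n\in O_n$ such that $(L_n',T^{d_n})$ separates at $n$, where
\[
L_n'=L_n\cup\Bigl(X_n\cap\bigcup_{d\in O_n,\ d<d_n}T^d\Bigr).
\]
Translate so that $d_n=e$ for all $n$, and add the entries of $e$ to $A$. The system stays good, since we can append $e$ to any given tuples.

An $(m,n)$-map now fixes $e$ and maps $O_m$ increasingly into $O_n$. It therefore maps $\{d\in O_m:d<e\}$ into $\{d\in O_n:d<e\}$. Hence the sets $L_n'$ satisfy (b), and we have a state with $T^e$ in place of $T$.

Next add $F_0$ to $A$ by Lemma~\ref{l:param}. Then $T^e$ is a finite union of the $A$-definable sets $T_f$ with $f\in F_0$. Step 1 gives a state whose set has height at most $h$.

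\smallskip
\emph{Step 3: a singleton.} Repeating Step 2, we reach a state with $T=\{x\}$. Then $G_A$ fixes $x$, and (a) forces $x\in X_n\setminus L_n$. Let $I_n$ and $J_n$ be the left ideals formed by the coefficients of $x$ in the elements of
\[
Y_n\cap R[L_n\cup\{x\}]\qquad\text{and}\qquad Z_n\cap R[L_n\cup\{x\}],
\]
respectively. By (a), $I_n\subsetneq J_n$.

By goodness and Ramsey's theorem, we may assume that an $(m,n)$-map $g$ exists for all $m<n$. The set $A\cup gD_m$ lies over $X_n$, and its size and sorts are bounded in terms of $m$. So if $n$ is large in terms of $m$, saturation gives $u\in G$ that fixes this set pointwise and satisfies $ugX_m\subseteq X_n$. The element $ug$ is again an $(m,n)$-map.

After passing to a sparse subsequence, we therefore have for all $m<n$ an $(m,n)$-map taking $X_m$ into $X_n$. It fixes $x$, takes $L_m$ into $L_n$ by (b), and takes $Z_m$ into $Y_n$ by \eqref{star}. Hence
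\[
J_m\subseteq I_n\subsetneq J_n\qquad\text{for all }m<n.
\]
This contradicts the assumption that $R$ is left Noetherian.
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{C}]
Suppose that $P(y_n)\ne\emptyset$ for all $n$ and $C(y_m,y_n)=\emptyset$ for all $m<n$. The submodules generated by $P(y_1),\dots,P(y_n)$ then form a strictly ascending chain. This proves necessity.

Conversely, assume the well-quasi-ordering, and suppose that $S^1\subsetneq S^2\subsetneq\cdots$ are submodules of $R[P]$. Choose objects $y_n$ such that
\[
Y_n:=S^n(y_n)\subsetneq Z_n:=S^{n+1}(y_n),
\]
and put $X_n=P(y_n)$ and $K_n=\Aut(y_n)$. Then
\begin{equation}\label{chain}
P(f)Z_m\subseteq Y_n\quad\text{for all }m<n\text{ and }f\in C(y_m,y_n).
\end{equation}
This property is inherited by subsequences.

Each $R[P(y)]$ is a Noetherian $R$-module, so each isomorphism class occurs only finitely often among the $y_n$. Using the well-quasi-ordering and then eventual transitivity, pass to a subsequence such that the $y_n$ are pairwise non-isomorphic and, for all $m<n$, the set $C(y_m,y_n)$ is a single nonempty $K_n$-orbit. Fix morphisms $\alpha_n\colon y_n\to y_{n+1}$.

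\smallskip
\emph{The orbit sets stabilize.} Let $O_k(n)=K_n\backslash X_n^k$. For $g\in K_n$ there is $g'\in K_{n+1}$ with $\alpha_ng=g'\alpha_n$. So $\alpha_n$ induces a map $O_k(n)\to O_k(n+1)$.

Take finitely many generators $p_s\in P(c_s)^k$ of $P^k$, and discard those for which $c_s$ maps to no $y_n$. Choose $N$ such that $C(c_s,y_n)$ is a single nonempty $K_n$-orbit for all remaining $s$ and all $n\ge N$. For $n\ge N$, every morphism $c_s\to y_{n+1}$ is $K_{n+1}$-conjugate to one that factors through $\alpha_n$. So $O_k(n)\to O_k(n+1)$ is surjective. These sets are finite, so there is $N_k$ such that the map is bijective for all $n\ge N_k$.

If $n\ge N_2$ and $P(\alpha_n)x=P(\alpha_n)x'$, then $(x,x')$ and $(x,x)$ are $K_n$-conjugate, so $x=x'$. After dropping finitely many terms, we may therefore regard the maps $P(\alpha_n)$ as inclusions. Put $M=\bigcup_nX_n$. By \eqref{chain}, the $Y_n$ form a strictly ascending chain in $R[M]$, so $M$ is infinite.

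\smallskip
\emph{The limit structure.} The \emph{colour} of a tuple in $M^k$ is its image in the finite set $\varinjlim_nO_k(n)$. Make $M$ a structure with one relation for each colour. Each $K_n$ preserves the colours of all tuples in $X_n$. For $n\ge N_k$, every colour of $k$-tuples occurs in $X_n$, and $k$-tuples in $X_n$ of the same colour are $K_n$-conjugate.

Let $a,a'$ be tuples of the same colour and let $c\in M$. For large $n$ all of these lie in $X_n$, and $\gamma a=a'$ for some $\gamma\in K_n$. Then $(a,c)$ and $(a',\gamma c)$ have the same colour. By back-and-forth, the colour classes are exactly the orbits of $G=\Aut(M)$. So $M$ is $\omega$-categorical, and its $\emptyset$-definable relations are finite unions of colour classes. It follows that $X_n$ is $k$-homogeneous in $M$ for $n\ge N_k$. Hence $M$ is weakly approximable.

The sequence $(X_n)$ is saturating. Let $a\in X_n^k$ and $b\in M^l$, with $n\ge N_k$ and $n\ge N_{k+l}$. Choose $(a',b')$ in $X_n$ with the colour of $(a,b)$, and $\gamma\in K_n$ with $\gamma a'=a$. Then $(a,\gamma b')$ lies in $X_n$ and is $G$-conjugate to $(a,b)$.

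\smallskip
\emph{Conclusion.} Keep only an infinite set of indices in which $m<n$ implies $n\ge N_{|X_m|}$. Theorem~\ref{t:key} gives such indices $m<n$ and $g\in G$ with $gX_m\subseteq X_n$ and $gZ_m\not\subseteq Y_n$. An enumeration of $X_m$ and its image under $g$ have the same colour. So $g$ agrees on $X_m$ with some $\gamma\in K_n$, that is,
\[
g|_{X_m}=P(\gamma\alpha_{n-1}\cdots\alpha_m).
\]
This contradicts \eqref{chain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
A morphism $x\to y$ induces a map $h_y\times h_y\to h_y\times h_x$. It is surjective at each object $z$ for which $\Aut(z)$ has at most one orbit on $C(x,z)$. There are finitely many other isomorphism classes of objects, and the values there are finite. So $h_y\times h_x$ is finitely generated whenever $C(x,y)\ne\emptyset$.

If $h_x^k$ is finitely generated, it is a quotient of a finite disjoint union of functors $h_y$ with $C(x,y)\ne\emptyset$. Then $h_x^{k+1}$ is a quotient of the corresponding union of the $h_y\times h_x$. By induction, all powers of $h_x$ are finitely generated.

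Theorem~\ref{C} now shows that (2) holds exactly when every $R[h_x]$ is Noetherian. This is equivalent to (1), because the finitely generated modules are the quotients of finite direct sums of the $R[h_x]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By transitivity, $\gamma\mapsto(\alpha_{i,j},\gamma)$ identifies $H_{i,j}\backslash C(i,j)$ with $G_j\backslash C(i,j)^2$. Under this identification, $\mu_{i,j}$ is the map induced by $\alpha_j$. Every morphism into $j+1$ from a smaller object is $G_{j+1}$-conjugate to one that factors through $\alpha_j$. So $h_i\times h_i$ is finitely generated if and only if $\mu_{i,j}$ is surjective for all large $j$. Since the sets are finite, this holds if and only if $\mu_{i,j}$ is bijective for all large $j$. Part (1) now follows from Theorem~\ref{B}.

For (2), assume bijectivity. By the proof of Theorem~\ref{B}, each $R[h_i]\otimes R[h_j]=R[h_i\times h_j]$ is finitely generated. So tensor products of finitely generated modules are finitely generated, and they are Noetherian by (1). Conversely, if $R[h_i\times h_i]$ is Noetherian and $R\ne0$, then $h_i\times h_i$ is finitely generated. For all $i$ together, this is the bijectivity condition.
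\end{proof}

\section{Examples}\label{s:examples}

The first example shows that the hypotheses can be checked by a pigeonhole argument, without constructing any order.

\begin{example}
Let $\Lambda$ be any finite ring. Let $E_n=\Lambda^n\oplus\Lambda^n$ consist of pairs of a column and a row, with $\GL_n(\Lambda)$ acting by $(v,\xi)\mapsto(gv,\xi g^{-1})$. Let $G_n$ be any groups of additive automorphisms of $E_n$ such that $\GL_n(\Lambda)\le G_n$ and $G_n\oplus1\le G_{n+1}$. For $m\le n$ put $C(m,n)=G_n\iota$, where $\iota\colon E_m\to E_n$ is the standard inclusion. This is a transitive category of type $A_\infty$.

Put $s=|\Lambda|^{|E_m|}$ and let $n\ge m+2s$. Each orbit on $C(m,n)^2$ contains a pair $(\iota,f)$. The column coordinates of $f$ with index greater than $m$ are functions $E_m\to\Lambda$. If two of them are equal and nonzero, an elementary matrix fixing $\iota$ makes one of them zero. After repeating this and permuting, all column coordinates beyond $m+s$ vanish. Do the same with the row coordinates of index greater than $m+s$. Then $f$ has image in $E_{m+2s}$.

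There are finitely many maps $E_m\to E_{m+2s}$. For each one that occurs in this way, take the pair $(\iota,f)$ at the least $n$ where it occurs. These pairs, together with all pairs at objects $n<m+2s$, generate $h_m\times h_m$.

So finitely generated $RC$-modules are Noetherian for every left Noetherian $R$. This covers the linear, symplectic, split orthogonal and hyperbolic unitary groups over finite rings at once. It does not require $2$ to be a unit, or a ring with involution to be commutative.
\end{example}

In the next two examples, the number of $\Aut(n)$-orbits on $C(m,n)^k$ is bounded independently of $n$, for all $m$ and $k$. Nevertheless Noetherianity fails over every nonzero ring.

\begin{example}[Bijectivity cannot be relaxed to boundedness]
Let $\Omega_n=\{0,1\}^n$. For $n\ge1$, split $\Omega_n$ into two halves according to the first coordinate, and let $G_n$ be the group of all permutations preserving this partition. Let $G_0$ be trivial. For $m<n$, let $C(m,n)$ consist of the injections $\Omega_m\to\Omega_n$ with image in one half. This is a transitive category of type $A_\infty$, and all its morphisms are monomorphisms. The orbit of a tuple of morphisms with target $n>m$ is determined by which values coincide and which images lie in the same half. This gives the stated bound.

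Consider the submodule of $R[h_0]$ whose value at $n$ consists of the elements of $R[\Omega_n]$ with coefficient sum zero. An element generated from smaller objects has coefficient sum zero on each half. So this submodule needs a new generator at every $n\ge1$.
\end{example}

\begin{example}[Transitivity cannot be relaxed to boundedness]
Let $\Omega_n$ consist of $n+1$ \emph{low} points, one special point $a_n$, and $n$ \emph{high} points. Automorphisms are the permutations preserving these three classes. For $m<n$, morphisms are the injections $\Omega_m\to\Omega_n$ that send $a_m$ and all high points to high points. The objects are well ordered. The orbit of a tuple of morphisms is determined by the coincidences and the classes of its values, which gives the stated bound.

Every $h_m^k$ is finitely generated. To see this, put $N=k|\Omega_m|$ and take $k$ morphisms $m\to n$ with $n>N$. Inject the union of their images into $\Omega_N$, sending high points to high points and all other points to low points. The inverse of this injection extends to a morphism $N\to n$, through which all $k$ morphisms factor.

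For $n\ge1$, choose $f_n\colon0\to n$ sending the low point to $a_n$. No morphism takes $f_m$ to $f_n$ when $m\ne n$. So the submodule of $R[h_0]$ generated by the $f_n$ is not finitely generated.
\end{example}

\end{document}
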